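\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Hec}{\mathbf{H}}
\newcommand{\IC}{\mathbf{IC}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\si}{\sigma}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

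\begin{document}
\begin{center}
{\LARGE\bf Markov traces by counting points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small
\begin{quote}
{\it Abstract.} Webster and Williamson proved that the equivariant
intersection cohomology of Bruhat varieties defines a Markov trace on
the Hecke algebra of any Weyl group, and that this is Gomi's trace,
whose weights are Fourier transforms of Molien series. We give a short
proof which uses no character sheaves. It rests on the observation that
the bigraded cohomology of a Bott--Samelson variety over $G$ is
determined by the number of its points above regular semi-simple
conjugacy classes.

The same count proves their equivariant formality theorem. In classical
types, we identify the trace with one of Geck and Lambropoulou by
evaluating it on a single element.
\end{quote}}

\renewcommand{\thesubsection}{\arabic{subsection}}

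\subsection{Introduction}

Jones \cite{Jon} obtained the HOMFLYPT polynomial from an inductively
defined trace on the Hecke algebras of type $A$, the
{\bf Jones--Ocneanu trace}. Some twenty years later, Webster and
Williamson \cite{WW} showed that its value on a Kazhdan--Lusztig basis
element $C'_w$ is the mixed Poincar\'e series of the intersection
cohomology of $\overline{BwB}$, taken equivariantly for conjugation by
$B$. This recipe gives a linear function $\Tr_\Gamma$ on the Hecke
algebra of every Dynkin diagram $\Gamma$. The purpose of this paper is
to give a simpler proof of their main result, which we state in full as
Theorem \ref{main}.

\begin{theorem*}[Webster--Williamson]
The function $\Tr_\Gamma$ is a trace, and it satisfies the Markov
conditions at every vertex of $\Gamma$. It is equal to Gomi's trace
\cite{Gomi}: its coefficients in the basis of irreducible characters are
obtained from the Molien series of the Weyl group by Lusztig's Fourier
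transform.
\end{theorem*}

The Hecke algebra is spanned by products $C'_{s_1}\cdots C'_{s_n}$, so it
is enough to understand the cohomology of the smooth varieties
$X=P_{s_1}\times_B\cdots\times_BP_{s_n}$. This cohomology is not pure,
and the number of points of $X$ gives only a one-variable specialization
of the trace. We count instead the points in the fibers of
$p\colon X\to G\to T/W$. The proof has three steps.
\begin{itemize}
\item The pullback of $X$ to the Grothendieck--Springer resolution is
paved by affine bundles over $T$. Hence each sheaf $R^jp_!\kk$ is a
summand of the direct image of a constant sheaf under $T\to T/W$.
\item Such a summand comes from a representation $A$ of $W$, and its
cohomology is $(H^*_c(T)\otimes A)^W$. This is the source of the second
variable.
\item The character of $A$ counts points above regular semi-simple
classes, and so it can be read from the character table of the finite
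group.
\end{itemize}
The argument occupies Sections \ref{sec:sheaves} and \ref{sec:count}. It
also proves the second theorem of \cite{WW}.

\begin{theorem*}[Webster--Williamson]
The intersection cohomology complexes of Bruhat varieties are
equivariantly formal for the conjugation action of $B$.
\end{theorem*}

By \cite[Theorem 1.4]{WW08}, this says that Soergel bimodules have free
Hochschild homology.
\medskip

The proof in \cite{WW} decomposes an induced complex into character
sheaves. It needs their theory of cuspidal support, Lusztig's
orthogonality theorem \cite[7.2]{CS}, and his multiplicity formula
\cite[14.11, 23.1]{CS}. It then needs a depth argument for formality,
and Gomi's calculations in classical types. We use none of these. We use
base change, duality and the trace formula for $\ell$-adic sheaves, the
usual geometric description of the Kazhdan--Lusztig basis, and the values
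\eqref{values} of principal series characters of a finite reductive
group at regular semi-simple elements. The Fourier matrix enters only
through these values, by way of \cite[Theorem 4.23]{Lus}. That theorem is
deep, but it is the result for which the matrix was defined, and it says
nothing about the cohomology or the two gradings studied here.

The later treatments known to us also rely on character sheaves.
Bezrukavnikov and Tolmachov \cite{BT} relate the Hochschild degree to
exterior powers of the reflection representation. So does Trinh
\cite{Tri}, who uses a fiber product with the Springer resolution; our
variety $Z$ is an analogue of his over the whole group. The Weyl group
action on fibers above regular semi-simple elements was studied by Abreu
and Nigro \cite{AN}, using pavings of Bott--Samelson varieties. Its
character is derived from Lusztig's multiplicity formula by Brosnan, Hong
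and Lee \cite{BHL}, who also report an independent derivation by Trinh.
Stratifying galleries by their position relative to an auxiliary flag is
an old device, found in \cite{Deo} and \cite{CS}. What we add is the
passage to $T/W$, where the regular semi-simple fibers determine all of
the cohomology for elementary reasons. The Markov conditions are the easy
part of the theorem, and our proof of them is a variant of the K\"unneth
argument of \cite{WW}; for algebraic proofs see \cite{Las,Rou}.

\subsection{Hecke algebras}\label{sec:hecke}

Fix a Dynkin diagram $\Gamma$ with $r$ vertices, Weyl group $W$ and
reflection representation $\ft^*$. We identify the vertices with the
simple reflections, and take all determinants on $\ft^*$. Let $v$ and $t$
be indeterminates, and put
\[
q=v^2,\qquad \delta=\frac{1+vt}{1-q},\qquad [m]=1+q+\dots+q^{m-1}.
\]
The {\bf Hecke algebra} $\Hec_\Gamma$ is the $\Z[v^{\pm1}]$-algebra with
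generators $\si_s$, subject to the braid relations and
$(\si_s-v)(\si_s+v^{-1})=0$. It has a standard basis $\si_w$ and a
Kazhdan--Lusztig basis $C'_w$, with
\begin{equation}\label{Cs}
C'_s=\si_s+v^{-1}=\si_s^{-1}+v.
\end{equation}
It is spanned by the products $C'_\bs=C'_{s_1}\cdots C'_{s_n}$, where
$\bs=(s_1,\dots,s_n)$ runs over words in the simple reflections.

Each irreducible character $\chi\in\widehat W$ is the specialization at
$v=1$ of a unique irreducible character $\chi_q$ of
$\Hec_\Gamma\otimes\Q(v)$. By uniqueness, $\chi_q$ is unchanged when it
is twisted by the bar involution. Since this involution fixes $C'_\bs$,
\begin{equation}\label{bar}
\chi_q(C'_\bs)\text{ is invariant under }v\mapsto v^{-1}.
\end{equation}

The {\bf Molien series} of $\nu\in\widehat W$ is
\begin{equation}\label{molien}
M_\nu=\frac1{|W|}\sum_{x\in W}\nu(x)\frac{\det(1+vtx)}{\det(1-qx)}.
\end{equation}
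It is the graded multiplicity of $\nu$ in
$E=\operatorname{Sym}\ft^*\otimes\bigwedge\ft^*$, where the generators of
the two factors are counted by $q$ and $vt$. Write $\{\chi,\nu\}$ for the
entries of Lusztig's Fourier matrix indexed by $\widehat W$. In the
normalization of \cite{WW}, {\bf Gomi's trace} is by definition
$\sum_{\chi,\nu}\{\chi,\nu\}M_\nu\,\chi_q$.
\medskip

In classical types we shall meet one more family of traces. For
$u\in\{v,1\}$, let $\Hec_n(u)$ be the Hecke algebra of type $B_n$ with
generators $\si_1,\dots,\si_n$, where the double bond joins $1$ and $2$,
and where the quadratic relation for $\si_1$ is changed to
$(\si_1-u)(\si_1+u^{-1})=0$. Thus $\Hec_n(v)=\Hec_{B_n}=\Hec_{C_n}$. For
$n\ge2$, the elements $\si_1\si_2\si_1,\si_2,\dots,\si_n$ of $\Hec_n(1)$
generate $\Hec_{D_n}$. Put
\[
\Theta_n=\si_n\cdots\si_2\si_1\si_2^{-1}\cdots\si_n^{-1};
\]
this is the element $T_{n-1}$ of \cite{WW}. Geck and Lambropoulou
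\cite[\S4]{GL} (see also \cite[\S3.2]{TZ}) showed that for each scalar
$y$ there is a unique system of traces $\tr^y_n$ on the algebras
$\Hec_n(u)$ such that $\tr_0^y(1)=1$ and, for $a\in\Hec_{n-1}(u)$,
\begin{equation}\label{GL}
\begin{gathered}
\tr_n^y(a)=\delta\,\tr^y_{n-1}(a),\qquad
\tr_n^y(\Theta_na)=y\,\tr^y_{n-1}(a),\\
\tr_n^y(\si_na)=-t\,\tr^y_{n-1}(a)\quad(n\ge2).
\end{gathered}
\end{equation}

\subsection{Hecke algebras and Bott--Samelson varieties}\label{sec:geom}

Let $\FF$ be a finite field with $Q$ elements, and let $G$ be a split
semi-simple group over $\FF$ with diagram $\Gamma$. Fix a Borel subgroup
$B=TU$ with $T$ split, and let $P_s\supset B$ be the minimal parabolic
subgroups. Varieties and sheaves are defined over $\FF$, with
coefficients in $\kk=\overline{\Q}_\ell$. Cohomology is taken over
$\overline\FF$, and carries an action of the Frobenius $\Fr$.

The {\bf mixed Poincar\'e series} of a graded Frobenius module $H$ is
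$\sum_{i,j}\dim H^{i;j}\,v^it^{j-i}$, where $H^{i;j}$ is the part of
$H^i$ of weight $j$. We write $\cP$ for this series applied to ordinary
cohomology, and $\cP_T$ for $T$-equivariant cohomology. For example,
\[
\cP(\Gm)=1+vt,\qquad \cP(SL_2)=1+v^3t,\qquad \cP(\mathbb P^N)=[N+1].
\]
The groups $B$ and $T$ act on $G$ by conjugation. They give the same
equivariant cohomology, because $B/T$ is an affine space, and we work
with $T$. A complex is {\bf equivariantly formal} if its equivariant
cohomology surjects onto its ordinary cohomology. This property passes to
direct summands. By the Leray--Hirsch theorem, it implies that the
equivariant cohomology is free over $H^*_T(\pt)$ and that
$\cP_T=\cP/(1-q)^r$.

Let $\langle m\rangle$ be the shift by $m$ combined with the Tate twist
by $m/2$. Let $\IC_w$ be the intersection cohomology complex of
$\overline{BwB}$ which extends $\kk\langle\ell(w)\rangle$ on $BwB$.

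\begin{defi}[\cite{WW}]
Let $\Tr_\Gamma$ be the $\Z[v^{\pm1}]$-linear function on $\Hec_\Gamma$
with $\Tr_\Gamma(C'_w)=\cP_T(\IC_w)$.
\end{defi}

For a word $\bs$ of length $n$, consider the multiplication map
\[
\mu\colon X_\bs=P_{s_1}\times_B\cdots\times_BP_{s_n}\longrightarrow G,
\]
with $X_\emptyset=B$. It is proper and equivariant for conjugation by
$T$, and $X_\bs$ is smooth and connected of dimension $n+\dim B$. We
recall from \cite{Spr} that $R\mu_*\kk\langle n\rangle$ is a direct sum
of complexes $\IC_w\langle-m\rangle$, each with multiplicity the
coefficient of $v^mC'_w$ in $C'_\bs$. Therefore
\begin{equation}\label{BS}
\Tr_\Gamma(C'_\bs)=v^{-n}\,\cP_T(X_\bs).
\end{equation}
Moreover, if the constant sheaves on all the $X_\bs$ are equivariantly
formal, then so are all the $\IC_w$. The proof makes no other use of
perverse sheaves.
\medskip

At $v=\sqrt Q$, the Hecke algebra becomes the convolution algebra of
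$B(\FF)$-biinvariant functions on $G(\FF)$, and $v^nC'_\bs$ becomes the
function $g\mapsto|\mu^{-1}(g)(\FF)|$. This algebra is the commutant of
$G(\FF)$ in the space of functions on $(G/B)(\FF)$. The character of this
space, as a module for both, is $\sum_\chi\rho_\chi\otimes\chi_q$, where
the $\rho_\chi$ are the unipotent principal series characters.

Let $T_x$ be a rational maximal torus of type $x\in W$, so that
$|T_x(\FF)|=\det(Q-x)$, and let $R_x=R_{T_x}^G(1)$ be its
Deligne--Lusztig character. For every regular element $g\in T_x(\FF)$,
\begin{equation}\label{values}
\rho_\chi(g)=\langle\rho_\chi,R_x\rangle
=\sum_{\nu\in\widehat W}\{\chi,\nu\}\,\nu(x).
\end{equation}
The first equality is \cite[7.9]{DL}. The second is
\cite[Theorem 4.23]{Lus}; the sign in that theorem is $+1$ for the
principal series. We shall use freely that $x$ and $x^{-1}$ are conjugate
in $W$.

\subsection{The geometric trace}

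\begin{thm}\label{main}
Let $G$ be any split semi-simple group with Dynkin diagram $\Gamma$.
\begin{enumerate}
\item Every $\IC_w$ is equivariantly formal.
\item For all $h\in\Hec_\Gamma$,
\[
\Tr_\Gamma(h)=\sum_{\chi,\nu\in\widehat W}\chi_q(h)\,\{\chi,\nu\}\,M_\nu.
\]
In particular, $\Tr_\Gamma$ is a trace, depends only on $\Gamma$, and is
equal to Gomi's trace.
\item We have $\Tr_\emptyset(1)=1$. If $\Gamma'$ is obtained from
$\Gamma$ by deleting any vertex $s$, and
$a\in\Hec_{\Gamma'}\subset\Hec_\Gamma$, then
\begin{gather*}
\Tr_\Gamma(a)=\delta\,\Tr_{\Gamma'}(a),\\
\Tr_\Gamma(\si_sa)=-t\,\Tr_{\Gamma'}(a),\qquad
\Tr_\Gamma(\si_s^{-1}a)=v^{-1}\,\Tr_{\Gamma'}(a).
\end{gather*}
In type $A$ these are the conditions which define the Jones--Ocneanu
trace.
\item In types $B_n$ and $C_n$, the trace $\Tr_\Gamma$ is $\tr_n^y$ with
$u=v$ and $y=-t$. In type $D_n$, it is the restriction of $\tr^y_n$ with
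$u=1$ and $y^2=-t/v$.
\end{enumerate}
\end{thm}

\begin{remark}
In the arXiv version of \cite{WW}, these statements are found in Theorem
6 and Corollaries 11 and 13. The condition in type $D$ is misprinted
there. It asks that a conjugate of the product of the two generators at
the fork of $D_{2n}$ have trace $-t\delta^{2n-1}$, whereas (3) forces the
value $t^2\delta^{2n-2}$. Part (4) gives the corrected statement, which
agrees after rescaling with \cite[\S3.3]{TZ}.
\end{remark}

Parts (1)--(3) are proved in Section \ref{sec:count}, and part (4) in
Section \ref{sec:classical}. We first record the geometry behind (3).
Suppose that $G$ is simply connected. Let $G'$ be the derived group of
the standard Levi subgroup with diagram $\Gamma'=\Gamma-\{s\}$, and let
$B'=T'U'$ be $B\cap G'$. For a word $\bs$ in $\Gamma'$, write $X'_\bs$
for the variety attached to $G'$ and $\bs$.

\begin{lem}\label{kunneth}
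We have $\cP(X_\bs)=(1+vt)\cP(X'_\bs)$ and
$\cP(X_{\bs s})=(1+v^3t)\cP(X'_\bs)$.
\end{lem}

\begin{proof}
The two varieties are $X'_\bs\times_{B'}P$ with $P=B$ and $P=P_s$. Since
$T=T'\times\alpha_s^\vee(\Gm)$, we have $P=T'\ltimes K$, where
$K=\alpha_s^\vee(\Gm)\ltimes U$ in the first case and
$K=SL_2\ltimes R_u(P_s)$ in the second. In both cases $K\supset U'$ and
$P=B'\times_{U'}K$. Thus $X'_\bs\times K\to X'_\bs\times_{B'}P$ is a
$U'$-torsor, and induces an isomorphism on cohomology. Now apply the
K\"unneth formula.
\end{proof}

\subsection{Sheaves on the space of conjugacy classes}\label{sec:sheaves}

We return to arbitrary $G$. Let $\pi\colon T\to T/W$ be the quotient map.
Let $\kappa\colon G\to T/W$ be the Steinberg map \cite[\S6]{Ste}, which
records the conjugacy class of the semi-simple part. Let
$T^\circ\subset T$ be the dense open set on which $W$ acts freely. An
element of $T^\circ$ has centralizer $T$, so each fiber of $\kappa$ over
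$T^\circ/W$ is a single conjugacy class.

The Grothendieck--Springer variety $\tG=\{(g,b)\in G\times G/B:gb=b\}$
has two maps: the projection $c\colon\tG\to G$, and the map
$\tilde\kappa\colon\tG\to T$ sending $(g,aB)$ to the class of $a^{-1}ga$
in $B/U=T$. They satisfy $\kappa c=\pi\tilde\kappa$. The variety $\tG$ is
smooth and connected, and $c$ is proper and generically \'etale of degree
$|W|$.

Fix a word $\bs$ of length $n$, and put $X=X_\bs$ and $Z=X\times_G\tG$.
To treat ordinary and equivariant cohomology together, fix also an
integer $N\ge0$ and an isomorphism $T\cong\Gm^r$. For a $T$-variety $Y$,
set
\[
Y_N=(\mathbb A^{N+1}-0)^r\times_TY.
\]
This is a bundle over $(\mathbb P^N)^r$ with fiber $Y$. We have $Y_0=Y$,
and $H^i(Y_N)=H^i_T(Y)$ when $N$ is large compared with $i$. Since
$\kappa$ and $\tilde\kappa$ are invariant under conjugation, they induce
maps
\[
p\colon X_N\to T/W\qquad\text{and}\qquad\tp\colon Z_N\to T.
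\]

\begin{lem}\label{paving}
The sheaf $R^j\tp_!\kk$ is zero for odd $j$. The sheaf $R^{2m}\tp_!\kk$
is constant over $\overline\FF$, and the only eigenvalue of $\Fr$ on its
global sections is $Q^m$.
\end{lem}

\begin{proof}
A point of $Z$ consists of flags $b,b_0,\dots,b_n\in G/B$ and an element
$g\in G$. Here $b_0$ is the base point, the pair $(b_{i-1},b_i)$ is in
relative position $1$ or $s_i$, and
\[
gb_0=b_n,\qquad gb=b.
\]
For $\bw=(w_0,\dots,w_n)\in W^{n+1}$, let $Z_\bw$ be the locus where
$(b,b_i)$ is in relative position $w_i$ for each $i$. Suppose that it is
non-empty; the displayed equations then give $w_0=w_n$. Let $C_\bw$ be
the variety of tuples $(b,b_0,\dots,b_n)$ which satisfy the above
conditions on flags.

The flag $b$ runs over a Schubert cell. Given $b$ and $b_{i-1}$, the
projective line of choices for $b_i$ is divided by position relative to
$b$ into a point and an affine line. So $C_\bw$ is an iterated bundle of
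affine spaces. Given a point of $C_\bw$, let $B_b$ be the stabilizer of
$b$, and $U_b$ its unipotent radical. Since $w_0=w_n$, the elements
$g\in B_b$ with $gb_0=b_n$ form a coset of $B_b\cap B$. This group
surjects onto $B_b/U_b=T$, with kernel the affine space $U_b\cap U$.
Hence $Z_\bw\to C_\bw\times T$ is a bundle of affine spaces, and
$Z_\bw\to T$ is an iterated one.

The closure of $Z_\bw$ meets $Z_{\bw'}$ only if $w'_i\le w_i$ for all
$i$. Also, $Z_N$ is a product over each standard cell of
$(\mathbb P^N)^r$. Thus $Z_N$ has a filtration by closed subvarieties
whose successive differences are iterated bundles of affine spaces over
$T$. For a piece of relative dimension $m$, the direct image with compact
supports is $\kk_T(-m)$, placed in degree $2m$. The long exact sequences
of the filtration show that $R^j\tp_!\kk=0$ for odd $j$, and that
$R^{2m}\tp_!\kk$ is a successive extension of copies of $\kk_T(-m)$.

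Consider one such extension $0\to\cL'\to\cL\to\kk_T(-m)\to0$, and assume
by induction that $\cL'$ has the stated properties. The extension is
defined over $\FF$, so its class over $\overline\FF$ is a
Frobenius-invariant element of
\[
H^1(T,\cL'(m))=H^1(T)\otimes H^0(T,\cL')(m).
\]
The only eigenvalue of $\Fr$ on this space is $Q$. So the class is zero,
and $\cL$ has the stated properties too.
\end{proof}

\begin{prop}\label{sheaves}
The sheaf $R^jp_!\kk$ is zero for odd $j$, and
\[
R^{2m}p_!\kk\cong(\pi_*\kk\otimes A_m)^W,
\]
where $A_m$ is a finite dimensional representation of $W$ with a
commuting action of $\Fr$, whose only eigenvalue is $Q^m$.
\end{prop}

\begin{proof}
The map $c\colon\tG_N\to G_N$ is a proper map between smooth connected
varieties of the same dimension. The unit $\kk\to Rc_*\kk$ followed by
its Verdier dual $Rc_*\kk\to\kk$ is a scalar, and restriction to a dense
open set shows that this scalar is $|W|$. Thus $\kk$ is a summand of
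$Rc_*\kk$. Pull back to $X_N$ using proper base change, and apply $Rp_!$.
Since $\pi$ is finite, we find that
\[
R^jp_!\kk\quad\text{is a direct summand of}\quad\pi_*R^j\tp_!\kk.
\]
By Lemma \ref{paving}, this settles the case of odd $j$.

Put $\cF=R^{2m}p_!\kk$ and $\cL=R^{2m}\tp_!\kk$. On $T^\circ$, the sheaf
$\pi^*\cF$ is a summand of $\pi^*\pi_*\cL=\bigoplus_{x\in W}x^*\cL$. So
it is constant over $\overline\FF$, and the only eigenvalue of $\Fr$ on
$A_m=H^0(T^\circ,\pi^*\cF)$ is $Q^m$. Galois descent now gives the
required isomorphism over $T^\circ/W$.

Let $\iota\colon T^\circ/W\to T/W$ be the inclusion. Since $T$ is smooth,
a local system on $T$ is the (underived) direct image of its restriction
to $T^\circ$. Hence the adjunction map $\mathrm{id}\to\iota_*\iota^*$ is
an isomorphism on $\pi_*$ of any local system, and on any summand of such
a sheaf. Both $\cF$ and $(\pi_*\kk\otimes A_m)^W$ are such summands, so
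the isomorphism extends to $T/W$.
\end{proof}

\subsection{Point counts and Molien series}\label{sec:count}

For $x\in W$, put $f_x(q)=\sum_m\operatorname{trace}(x,A_m)\,q^m$. We
first show that these polynomials determine the cohomology of $X_N$, and
then compute them. Let $d=\dim X_N$, so that $d-r=n+\dim U+Nr$.

\begin{prop}\label{leray}
We have
\[
\cP(X_N)=\frac1{|W|}\sum_{x\in W}\det(1+vtx)\;q^{d-r}f_x(q^{-1}).
\]
\end{prop}

\begin{proof}
By Proposition \ref{sheaves}, the non-zero terms of the Leray spectral
sequence for $p$ are
\[
E_2^{i,2m}=(H^i_c(T)\otimes A_m)^W\ \Longrightarrow\ H_c^{i+2m}(X_N).
\]
The term $E_2^{i,j}$ is pure of weight $2i+j-2r$. The differential on the
$k$th page would raise this weight by $k+1$, so it vanishes. Now apply
Poincar\'e duality on $X_N$ and on $T$, and recall that
$H^i(T)=\bigwedge^i\ft^*$. We find that $H^*(X_N)$ has a filtration with
pieces $(\bigwedge^i\ft^*\otimes A_m^*)^W$, of degree $i+2(d-r-m)$ and
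weight $2i+2(d-r-m)$. Such a piece contributes its dimension times
$(vt)^iq^{d-r-m}$ to $\cP(X_N)$. Computing this dimension as the average
of a character gives the formula.
\end{proof}

For $h\in\Hec_\Gamma$, set
$\tau_x(h)=\sum_{\chi,\nu}\chi_q(h)\{\chi,\nu\}\nu(x)$.

\begin{prop}\label{count}
We have
\[
f_x(q)=[N+1]^r\,\frac{q^{\dim U}(q-1)^r}{\det(q-x)}\;v^n\tau_x(C'_\bs).
\]
\end{prop}

\begin{proof}
Suppose first that there is a point $z\in T^\circ(\overline\FF)$ with
$\Fr(z)=xz$. Then $\gamma=\pi(z)$ is a rational point of $T/W$. The stalk
of $R^{2m}p_!\kk$ at $\gamma$ is $A_m$, with its Frobenius twisted by
$x^{\pm1}$. The Grothendieck trace formula therefore gives
\[
f_x(Q)=|p^{-1}(\gamma)(\FF)|.
\]

By Lang's theorem, $\kappa^{-1}(\gamma)(\FF)$ is a single
$G(\FF)$-conjugacy class $\mathcal O$, and the centralizer of an element
$g\in\mathcal O$ is a torus $T_x$ of type $x$. Let
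$\phi(g')=|\mu^{-1}(g')(\FF)|$. As $p^{-1}(\gamma)$ is a Zariski locally
trivial bundle over $(\mathbb P^N)^r$ with fiber
$\mu^{-1}\kappa^{-1}(\gamma)$, we have
\[
\frac{|p^{-1}(\gamma)(\FF)|}{|\mathbb P^N(\FF)|^r}
=\sum_{g'\in\mathcal O}\phi(g')
=\frac{|B(\FF)|}{|T_x(\FF)|}\sum_{a\in G(\FF)/B(\FF)}\phi(a^{-1}ga).
\]
The last sum is the trace, on functions on $(G/B)(\FF)$, of the Hecke
operator $\phi=v^nC'_\bs$ composed with translation by $g$. It equals
$v^n\sum_\chi\chi_q(C'_\bs)\rho_\chi(g)$, which is $v^n\tau_x(C'_\bs)$ by
\eqref{values}. This proves the identity at $v=\sqrt Q$.

Extending $\FF$ does not change $f_x$. The twist of $T^\circ$ by $x$ is
geometrically irreducible, so a point $z$ exists over every extension of
large degree congruent to $1$ modulo $|W|$. The two sides are thus
rational functions of $v$ which agree at infinitely many values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)--(3)]
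Substitute Proposition \ref{count} into Proposition \ref{leray}. By
\eqref{bar}, $\tau_x(C'_\bs)$ is unchanged by $v\mapsto v^{-1}$, so we
obtain
\begin{equation}\label{key}
\cP(X_N)=[N+1]^r\,v^n(1-q)^r\cdot
\frac1{|W|}\sum_{x\in W}\frac{\det(1+vtx)}{\det(1-qx)}\,\tau_x(C'_\bs).
\end{equation}
Comparing with the case $N=0$ gives
$\cP(X_N)=\cP((\mathbb P^N)^r)\,\cP(X)$. Hence the Leray spectral
sequence of $X_N\to(\mathbb P^N)^r$ degenerates, and $H^*(X_N)\to H^*(X)$
is surjective. Taking $N$ large, we see that $X$ is equivariantly formal.
This proves (1).

Equation \eqref{BS} now reads
\begin{equation}\label{BS2}
\Tr_\Gamma(C'_\bs)=\frac{\cP(X_\bs)}{v^n(1-q)^r}.
\end{equation}
By \eqref{key} with $N=0$ and by \eqref{molien}, this is
$\sum_{\chi,\nu}\chi_q(C'_\bs)\{\chi,\nu\}M_\nu$. The elements $C'_\bs$
span $\Hec_\Gamma$, so (2) follows.

Clearly $\Tr_\emptyset(1)=1$. For the rest of (3) we may take $G$ simply
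connected, by (2). Lemma \ref{kunneth} and \eqref{BS2} give, for
$a\in\Hec_{\Gamma'}$,
\[
\Tr_\Gamma(a)=\frac{1+vt}{1-q}\,\Tr_{\Gamma'}(a),\qquad
\Tr_\Gamma(aC'_s)=\frac{v^{-1}+qt}{1-q}\,\Tr_{\Gamma'}(a).
\]
By \eqref{Cs}, the relations for $\si_s$ and $\si_s^{-1}$ follow on
subtracting $v^{-1}$ and $v$ times the first equation from the second.
\end{proof}

For example, let $X=G=SL_2$ and $N=0$. A split regular class has $Q(Q+1)$
rational points, and a non-split one has $Q(Q-1)$. Proposition
\ref{leray} gives
\[
\cP(SL_2)=\tfrac12\big((1+vt)(1+q)+(1-vt)(1-q)\big)=1+v^3t.
\]

\begin{remark}
Corollary 13 of \cite{WW} also records that $M_\nu$ is the
$G$-equivariant mixed Poincar\'e series of
$\cV_\nu=\operatorname{Hom}_W(\nu,Rc_*\kk)$. We have not needed this, but
it can be checked as in \cite{WW} by restricting to the open set
$G/T\times T^\circ\subset\tG$, where $W$ acts by deck transformations.
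The restriction map is
\[
H^*_G(\tG)=E=H^*_T(\pt)\otimes H^*(T)\longrightarrow
H^*_T(\pt)\otimes H^*(T^\circ).
\]
It is injective, because $H^i(T)$ has weight $2i$, while cohomology in
degree $i$ with supports in $T-T^\circ$ has weights at most $2i-2$
\cite[\S3.3]{Del}. So $W$ acts on $E$ in the natural way, and
$H^*_G(G,\cV_\nu)=\operatorname{Hom}_W(\nu,E)$.
\end{remark}

\subsection{Classical types}\label{sec:classical}

It remains to prove (4). We compare the traces on the single element
$e_\Gamma=\sum_{w}v^{\ell(w)}\si_w$, which corresponds to the constant
sheaf on $G$. This element acts by zero in every irreducible
representation except the trivial one. Since $\rho_1=1$, equation
\eqref{values} shows that $\{1,\nu\}$ is $1$ for $\nu=1$ and $0$
otherwise. Let $m_1,\dots,m_r$ be the exponents of $W$. Then
$\sum_wq^{\ell(w)}=\prod_i[m_i+1]$, and Solomon's theorem \cite{Sol} says
that $M_1=\prod_i(1+vtq^{m_i})/(1-q^{m_i+1})$. So (2) gives
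\begin{equation}\label{solomon}
\Tr_\Gamma(e_\Gamma)=\prod_{i=1}^r\frac{1+vtq^{m_i}}{1-q}.
\end{equation}

\begin{lem}\label{span}
Let $\Gamma$ be $B_n$ with $n\ge2$ or $D_n$ with $n\ge3$, and let
$\Gamma'=\Gamma-\{s_n\}$. Over $\Q(v)$, the algebra $\Hec_\Gamma$ is
spanned by commutators, $\Hec_{\Gamma'}$, $\si_n\Hec_{\Gamma'}$ and
$e_\Gamma$.
\end{lem}

\begin{proof}
Rank can only drop under specialization, so we may set $v=1$. View $W$ as
a group of signed permutations of $\epsilon_1,\dots,\epsilon_n$. The Weyl
group $W'$ of $\Gamma'$ is the stabilizer of $\epsilon_n$, and $s_n$
exchanges $\epsilon_{n-1}$ and $\epsilon_n$. Any $w\ne-1$ either fixes
some $\epsilon_i$ or sends some $\epsilon_i$ to $\pm\epsilon_j$ with
$j\ne i$. It is then conjugate to an element of $W'$ or of $s_nW'$. Thus
a class function which vanishes on $W'\cup s_nW'$ is supported on at most
one element. If it also vanishes on $\sum_ww$, it is zero.
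\end{proof}

Let $\eta$ be the character of $\Hec_n(u)$ with $\eta(\si_1)=u$ and
$\eta(\si_i)=v$ for $i\ge2$, and put $e_n=\sum_w\eta(\si_w)\si_w$. The
next lemma amounts to one of the weights computed by Orellana \cite{Ore};
we derive it directly from \eqref{GL}.

\begin{lem}\label{symmetrizer}
For $n\ge1$ we have $\tr^y_n(e_n)=\beta_n\,\tr_{n-1}^y(e_{n-1})$, where
\[
\beta_n=\delta+uq^{n-1}y-vt\,(1+u^2q^{n-1})[n-1].
\]
\end{lem}

\begin{proof}
Put $\lambda(a)=\tr_n^y(ae_{n-1})$ and $\lambda_0=\tr^y_{n-1}(e_{n-1})$.
For $b\in\Hec_{n-1}(u)$ we have
$\lambda(ab)=\lambda(ba)=\eta(b)\lambda(a)$. Decomposing the Weyl group
into cosets gives $e_n=\sum_a\eta(a)\,ae_{n-1}$, where $a$ runs over the
$2n$ terminal segments of the word
$J_n=\si_n\cdots\si_2\si_1\si_2\cdots\si_n$. So we must add up the terms
$\eta(a)\lambda(a)$.

The empty segment contributes $\delta\lambda_0$. A non-empty proper
segment $a$ lies in $\Hec_{n-1}(u)\si_n$, and contributes
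$-(t/v)\eta(a)^2\lambda_0$. These contributions add up to
\[
-(t/v)(q+u^2q^{n-1})[n-1]\,\lambda_0.
\]
For the whole word, we iterate the relation
$J_n=\si_nJ_{n-1}\si_n^{-1}+(v-v^{-1})\si_nJ_{n-1}$ and use the braid
relations to get
\[
J_n=\Theta_n+(v-v^{-1})\sum_{i=2}^n
(\si_{n-1}\cdots\si_i)^{-1}\si_n(\si_{n-1}\cdots\si_i)\,J_{i-1}.
\]
As $\eta(J_i)=uq^{i-1}$, the contribution of $J_n$ is
$uq^{n-1}\big(y-t(v-v^{-1})u[n-1]\big)\lambda_0$. The three contributions
add up to $\beta_n\lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (4)]
Types $B$ and $C$ give the same trace, by (2). For $u=v$ and $y=-t$ we
have $(1-q)\beta_n=1+vtq^{2n-1}$. The exponents of $B_n$ are
$1,3,\dots,2n-1$, so $\tr^{-t}_n$ and $\Tr_{B_n}$ agree on $e_n=e_{B_n}$
by \eqref{solomon}. For $n=1$ both traces take the values $\delta$ and
$-t$ on $1$ and $\si_1$. They therefore agree for all $n$, by induction
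using (3), \eqref{GL} and Lemma \ref{span}.

For $u=1$ and $y^2=-t/v$ we have $(1-q)\beta_n=(1+yq^{n-1})(1-yq^n)$, and
hence
\[
(1-q)^n\,\tr^y_n(e_n)=(1+y)(1-yq^n)\prod_{i=1}^{n-1}(1+vtq^{2i-1}).
\]
Here $e_n=e_{D_n}(1+\si_1)$. The automorphism $\si_1\mapsto-\si_1$ fixes
$\Hec_{D_n}$, and exchanges $\tr_n^y$ and $\tr_n^{-y}$ by their
uniqueness. So $\tr^y_n(e_{D_n})$ is the average of $\tr_n^{y}(e_n)$ and
$\tr_n^{-y}(e_n)$. Averaging replaces $(1+y)(1-yq^n)$ by
$1-y^2q^n=1+vtq^{n-1}$. The result is \eqref{solomon}, since the
exponents of $D_n$ are $1,3,\dots,2n-3$ and $n-1$.

The algebra $\Hec_{D_2}$ is spanned by $e_{D_2}$, by $1$, and by its two
generators, which are conjugate in $\Hec_2(1)$. Both traces take the
value $\delta^2$ on $1$ and $-t\delta$ on each generator. So they agree
for $n=2$, and the same induction finishes the proof.
\end{proof}

\end{document}
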